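# Global Stability Threshold of a Hinged Tube Conveying Fluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** An overdamped tube that conveys fluid and is hinged at its inlet becomes linearly unstable to rotation at the flow parameter $\epsilon_h=20.19\ldots$. We prove that this is also the exact threshold for disturbances of arbitrary size: for $\epsilon\le\epsilon_h$, the bending energy decreases to zero along every motion. The result holds in the plane and in space, and for every drag ratio up to the slender-body value 2. For a clamped inlet, the same conclusion holds up to $\epsilon=\pi^2$. We also construct rotating states for all $\epsilon_h<\epsilon<59.67\ldots$ and obtain the pitchfork coefficient in closed form. The bifurcation becomes subcritical when the drag ratio exceeds $7.70\ldots$.

---

Slender elastic bodies that are pushed along their own tangent can move spontaneously. Hoses flutter [1], and filaments driven by molecular motors beat or rotate, depending on how one end is held [2,3]. Shima and Mizuguchi [4] derived a large-amplitude equation for an overdamped tube with a single flow parameter $\epsilon$. Their linear analysis predicts flutter at $\epsilon=37.69\ldots$ for a clamped inlet, and rotation at the first positive root of $\tan\sqrt\epsilon=\sqrt\epsilon$ for a hinged one. Their simulations indicate that both bifurcations are supercritical. With anisotropic drag, the same equation is the follower-force model of De Canio, Lauga and Goldstein [5]. Its clamped version has since been studied by three-dimensional computation [6,7] and by weakly nonlinear expansion [8,9].

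These methods cannot exclude a persistent motion of large amplitude below the linear threshold. Such hysteresis does occur for filaments driven in other ways [10]. Relaxation from an arbitrary shape has been proved for undriven filaments [11,12], whose dynamics is a gradient flow. To our knowledge, no such result is available under a follower force, which has no potential. In this Letter we prove one, and for the hinged tube it extends all the way to the linear threshold.

We first write the model in vector form. Let $r(s,t)\in\mathbb R^d$, with $d\ge2$ and $0\le s\le1$, be the centerline, and let $e=r'$ be its unit tangent. The internal force $n$ and the velocity satisfy

$$
\partial_t r=Mn',\qquad n=-r'''+\Lambda e,\qquad M=I+(\gamma-1)ee^{T}. \tag{1}
$$

Here $\Lambda$ enforces $|e|=1$, and $\gamma>0$ is the ratio of normal to tangential drag. The boundary conditions (BC) at the outlet are $r''(1)=0$ and $n(1)=-\epsilon e(1)$. At the inlet $r(0)=0$, and either $e(0)$ is prescribed (clamped) or $r''(0)=0$ (hinged).

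For $\gamma=1$ and $e=(\cos\theta,\sin\theta)$, we have $n=-\epsilon e(1)-\int_s^1\partial_tr$. The normal component of this relation is the equation of Ref. [4],

$$
\int_s^1\!ds'\!\int_0^{s'}\!ds''\,\partial_t\theta(s'')\cos\{\theta(s)-\theta(s'')\}=\theta''+\epsilon\sin\{\theta(s)-\theta(1)\}.
$$

The choice $\gamma=2$ gives the slender-body drag of Refs. [5,8].

By a solution we mean one with $r\in L^2(0,T;H^4)\cap H^1(0,T;L^2)$ and $n\in L^2(0,T;H^1)$ for every $T$. Such an $r$ is continuous in time with values in $H^2$. We write $E=\frac12\int_0^1|r''|^2ds$ for the bending energy, $\|\cdot\|$ for the $L^2$ norm, and $\gamma_-=\min(1,\gamma)$. Let $k=4.493409\ldots$ and $k_2=7.7252\ldots$ be the first two positive roots of $\tan x=x$, and put $\epsilon_h=k^2=20.19\ldots$. (This number is printed as 20.16 in Ref. [4].) Our results are the following.

**(I) Global stability.** *Every initial shape of finite energy gives rise to a solution. Set $\epsilon_*=\epsilon_h$ for a hinged tube with $\gamma\le2$, and $\epsilon_*=\pi^2$ for a clamped tube with any $\gamma$. If $0\le\epsilon\le\epsilon_*$, every solution satisfies, for almost every $t$,*

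$$
\frac{dE}{dt}\le-\frac{\pi^4\gamma_-}{8}\Big(1-\frac{\epsilon}{\epsilon_*}\Big)E-0.012\,\epsilon\,\exp(-2E/\gamma)\,E^2 . \tag{2}
$$

*For $\epsilon<\epsilon_*$ the tube converges exponentially to a straight segment at rest. For $\epsilon=\epsilon_*$ we have $E=O(1/t)$.*

**(II) Rotation.** *For any $\gamma$, the straight hinged tube is linearly unstable for all $\epsilon>\epsilon_h$. A bent planar state rotating rigidly with angular velocity $\Omega\ne0$ exists for every $\epsilon\in(\epsilon_h,k_2^2)$. The branch that leaves the straight state at $\epsilon_h$ satisfies*

$$
\epsilon=\epsilon_h+\frac{63k^2+1645}{360k^6}\Big(\frac{\gamma_c}{\gamma}-1\Big)\Omega^2+O(\Omega^4),\qquad
\gamma_c=\frac{24k^4+714k^2-1715}{63k^2+1645}=7.70\ldots \tag{3}
$$

Thus the hinged threshold in (I) cannot be raised. Some restriction on $\gamma$ is also necessary, since for $\gamma>\gamma_c$ there are rotating states below $\epsilon_h$. We prove the decay estimate first, then (II), and finally the existence of solutions.

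Our starting point is an exact energy balance. At a fixed time, choose a parallel frame of normals [13], so that $e'=\sum\kappa_i\nu_i$ and $\nu_i'=-\kappa_ie$. We identify normal vectors with their components in this frame, and differentiate $\kappa=(\kappa_i)$ componentwise. Define $h$ and $S$ by

$$
h=\kappa''+\tfrac12|\kappa|^2\kappa,\qquad n=(S-\tfrac12|\kappa|^2)e-\kappa' .
$$

Then

$$
\partial_tr=\gamma S'e+S\kappa-h,\qquad r''''=h-(\tfrac32|\kappa|^2e)'. \tag{4}
$$

The outlet BC become $\kappa(1)=\kappa'(1)=0$ and $S(1)=-\epsilon$. A hinge adds $\kappa(0)=0$.

Inextensibility implies $\int\partial_tr\cdot(\psi e)'ds=0$ for every $\psi\in H^1$ with $\psi(1)=0$. Indeed, for almost every $t$,

$$
\int[r(t+\eta)-r(t)]\cdot(\psi e(t))'\,ds=\tfrac12\int\psi\,|e(t+\eta)-e(t)|^2ds=o(\eta),
$$

by the interpolation inequality $\|v'\|^2\le C\|v\|\|v\|_{H^2}$. In view of (4), this is the weak form of

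$$
\mathcal LS=\kappa\cdot h,\qquad S'(0)=0,\qquad\text{where }\mathcal L=-\gamma\partial_s^2+|\kappa|^2 .
$$

We split $S=S_0-\epsilon\tau$, where $S_0(1)=0$ and

$$
\gamma\tau''=|\kappa|^2\tau,\qquad\tau'(0)=0,\qquad\tau(1)=1. \tag{5}
$$

The function $\tau$ is the fraction of the outlet thrust that reaches the point $s$. It is positive, nondecreasing and convex. Since $(\tau'/\tau)'\le|\kappa|^2/\gamma$, we have $\tau(0)\ge\exp(-2E/\gamma)$.

The BC give $dE/dt=\int r''''\cdot\partial_tr$. By (4) and the choice $\psi=\frac32|\kappa|^2$, this equals $\int h\cdot(S\kappa-h)$. Hence

$$
\frac{dE}{dt}=-D+\epsilon W,\qquad D=\int(|h|^2-S_0\,\kappa\cdot h),\qquad W=-\int\tau\,\kappa\cdot h. \tag{6}
$$

Put $u=n+\epsilon\tau e$ and $f=(\tau e)'$, so that $u(1)=0$ and $u'=S_0'e+S_0\kappa-h$. Integration by parts in the equations for $S_0$ and $\tau$ shows that

$$
D=\int u'\cdot Mu',\qquad W=\int u'\cdot Mf,\qquad\int f\cdot Mf=\gamma\tau'(1)=\int\tau|\kappa|^2\le2E. \tag{7}
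$$

Because $|u|\ge|\kappa'|$, two applications of Poincaré's inequality give

$$
D\ge\gamma_-(\pi^2/4)^2\|\kappa\|^2=\pi^4\gamma_-E/8. \tag{8}
$$

The next step removes the nonlocal tension $S_0$ by the classical Schur test. Let $K(s,s')$ be the Green function of $\mathcal L$, with a Neumann condition at 0 and a Dirichlet condition at 1. It is symmetric, and it is nonnegative by the maximum principle. We have $S_0=K(\kappa\cdot h)$ and $1-\tau=K|\kappa|^2$. Moreover,

$$
2(\kappa\cdot h)(s)\,(\kappa\cdot h)(s')\le|h(s)|^2|\kappa(s')|^2+|h(s')|^2|\kappa(s)|^2 .
$$

Integrating against $K$ yields $\int S_0\,\kappa\cdot h\le\int(1-\tau)|h|^2$. Therefore

$$
D-\epsilon_*W\ge\int_0^1\tau\,(|h|^2+\epsilon_*\,\kappa\cdot h)\,ds. \tag{9}
$$

We now dilate the tube to length $\ell=\sqrt{\epsilon_*}$, using the variable $x=\ell s$ and replacing $\kappa$ by $\kappa/\ell$. The differential equation in (5) is unchanged. The right side of (9) becomes $\ell^5\int_0^\ell\tau F\,dx$, where

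$$
F=|h|^2+\kappa\cdot h .
$$

The central claim is that, for every $\kappa\in H^2$ satisfying the BC,

$$
\int_0^\ell\tau F\,dx\ge0.003\,\tau(0)\int_0^\ell|\kappa|^4dx. \tag{10}
$$

The weight $\tau$ depends on the entire shape. However, Taylor's formula and (5) resolve it into a constant and a superposition of linear ramps:

$$
\int_0^\ell\tau F\,dx=\tau(0)\int_0^\ell F\,dx+\frac1\gamma\int_0^\ell\tau(z)|\kappa(z)|^2\left[\int_z^\ell(x-z)F\,dx\right]dz. \tag{11}
$$

Only the two weights $1$ and $x-z$ remain. We shall bound the bracket from below by a multiple of $|\kappa(z)|^2$, and the first integral by a weighted integral of $|\kappa|^4$. Both contributions are then quartic in $\kappa$, so they can be compared at any amplitude.

For both weights we complete squares, in the manner of Legendre and Jacobi. Given a weight $w$ and scalar functions $m,a,g$, define

$$
p=\frac{(wa)'}{w}+2m-1-a^2,\qquad\delta=w(ma-pg)-[w(m-\tfrac12)]',
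$$

$$
R^2=|\kappa'|^2+\tfrac14|\kappa|^4,\qquad V=waR^2+w(2m-1)\,\kappa\cdot\kappa'+\delta|\kappa|^2 .
$$

Using $(R^2)'=2\kappa'\cdot h$ and $(\kappa\cdot\kappa')'=|\kappa'|^2+\kappa\cdot h-\frac12|\kappa|^4$, we obtain the identity

$$
\begin{aligned}
wF+V'={}&w|h+m\kappa+a\kappa'|^2+wp\,|\kappa'-g\kappa|^2\\
&+[\delta'-w(m^2+pg^2)]\,|\kappa|^2+[\tfrac14(wa)'-w(m-\tfrac12)]\,|\kappa|^4 .
\end{aligned} \tag{12}
$$

At a distance $\xi$ from the outlet, the BC imply $|\kappa'|^2=o(\xi)$ and $|\kappa|^2=o(\xi^3)$. In each application below, $m$ is bounded, $a=O(\xi^{-1})$ and $\delta=O(\xi^{-2})$. Thus $V$ vanishes at the outlet.

We treat the ramp first. Let $j=2.404825\ldots$ be the first zero of the Bessel function $J_0$. If $0<L\le k$ and $\kappa(L)=\kappa'(L)=0$, we claim that

$$
\int_0^LyF\,dy\ge G(L)|\kappa(0)|^2,\qquad
G(L)=\begin{cases}\dfrac12+\dfrac2{L^2}-\dfrac2{j^2},&L\le j,\\[3mm]\dfrac12-\dfrac{12}{23}\Big(1-\dfrac{j^2}{L^2}\Big),&j\le L\le k.\end{cases} \tag{13}
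$$

Since $j^2/k^2=0.286\ldots>9/32$, we have $G\ge1/8$ throughout.

Suppose that $L\le j$. Integration by parts gives

$$
\int_0^LyF=\tfrac12|\kappa(0)|^2+\int_0^Ly\,(|h|^2-|\kappa'|^2+\tfrac12|\kappa|^4).
$$

We have $|h|\ge|R'|$, $|\kappa'|\le R$ and $R(L)=0$. The lowest Dirichlet eigenvalue of a disk of radius $L$ is $j^2/L^2$, so the last integral is at least $(1-L^2/j^2)\int yR'^2$. In addition,

$$
|\kappa(0)|^2\le\Big(\int_0^LR\Big)^2=\Big(\int_0^LyR'\Big)^2\le\frac{L^2}2\int_0^LyR'^2 .
$$

These bounds prove the first case of (13).

Suppose that $j\le L\le k$, and set $\lambda=j^2/L^2\in(9/32,1]$. In (12) take

$$
w=y,\qquad a=-\frac{d}{dy}\ln J_0(jy/L),\qquad g=-4a,\qquad m=\tfrac{12}{23}(1-\lambda).
$$

Bessel's equation gives $(ya)'=y(\lambda+a^2)$. Hence $p=m/12\ge0$ and $\delta=\frac43mya+\frac12-m$. The coefficient of $|\kappa|^2$ is $ym(\frac43\lambda-m)$, which is nonnegative because $m\le\frac38\le\frac43\lambda$. The coefficient of $|\kappa|^4$ is nonnegative because $m<\frac12$. Integration gives $\int yF\ge V(0)=(\frac12-m)|\kappa(0)|^2$, which proves the second case.

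The clamped tube, for which $\ell=\pi$, is now easy. In (12) take $w=1$, $m=\frac12$, $a=\frac12\tan(x/2)$ and $g=-2a$. Then $a'=\frac14+a^2$, $p=\frac14$ and $\delta=a$. Both $V(0)$ and the coefficient of $|\kappa|^2$ vanish, so $\int F\ge\frac1{16}\int|\kappa|^4$. The last term of (11) is nonnegative by (13). This proves (10) for every $\gamma$.

We turn to the hinged tube, for which $\ell=k$. Here the squares in (12) must vanish, to linear order, on the critical mode. The curvature of that mode is

$$
\phi(x)=\sin x+cx,\qquad c=-\cos k=0.217233\ldots
$$

Since $\sin k=-ck$, the function $\phi$ has a double zero at $k$. It is positive on $(0,k)$. Its only critical point there is $x_0=2\pi-k$, where $\sin x_0=ck$ and $\phi(x_0)=2\pi c<1.37$.

Take $w=1$ and $g=\phi'/\phi$, and consider any pair $(m,a)$ such that

$$
m\phi+a\phi'=\sin x. \tag{14}
$$

Differentiating (14), and using $\phi''=-\sin x$ and $\cos x=\phi'-c$, gives

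$$
\delta\phi=(ma-m')\phi-p\phi'=c-m\phi'. \tag{15}
$$

A further differentiation gives $\delta'=m^2+(ma-m'-\delta)g=m^2+pg^2$. Thus the coefficient of $|\kappa|^2$ in (12) vanishes for every such pair.

One solution of (14) is $(m,a)=(\beta,\sigma)$, where

$$
\beta=\frac k{2\pi}=0.715148\ldots,\qquad\sigma=\frac{\sin x-\beta\phi}{\phi'} .
$$

This value of $\beta$ makes the numerator vanish at $x_0$. Hence $\sigma$ is smooth on $[0,k)$, and $\sigma(0)=0$. We claim that the corresponding function $p$, which we call $p_0$, satisfies

$$
p_0\ge\beta^2,\qquad\text{that is,}\qquad\sigma'\ge\sigma^2+(1-\beta)^2. \tag{16}
$$

To prove this, put $N=\phi'^2(p_0-\beta^2)$. By (15),

$$
N=\beta\phi(\sin x-\beta\phi)-c\phi'+\beta(1-\beta)\phi'^2 .
$$

Differentiation gives $N'=cxZ$, where

$$
Z=(1-\beta)\frac{\sin x}x-\beta(2\beta-1)\cos x-2\beta^2c,\qquad
Z'=\beta(2\beta-1)\sin x-(1-\beta)\frac{\sin x-x\cos x}{x^2}.
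$$

On $(0,\pi)$ the function $(1-x\cot x)/x^2=\sum_{i\ge1}2/(i^2\pi^2-x^2)$ increases, so $Z'/\sin x$ decreases. On $[\pi,k)$ we have $\sin x\le0<\sin x-x\cos x$, so $Z'<0$. Thus $Z'$ changes sign at most once, from positive to negative.

By its definition, $N$ vanishes to at least second order at $x_0$, so $Z(x_0)=0$. Also $x_0<\pi$ and $Z(\pi)=\beta(2\beta-1-2\beta c)>0$. It follows that $N$ decreases on $(0,x_0)$, then increases, and then possibly decreases again. Since $N(x_0)=N(k)=0$, we conclude that $N\ge0$. This proves (16).

Two consequences of (16) are needed. First, $\sigma$ is increasing and $\sigma\ge(1-\beta)^2x$. Second, $\sigma\phi<0.6$. To see the latter, write (15) as $\beta\sigma\phi=c+(p_0-\beta)\phi'$. On $[0,x_0]$ the product $\sigma\phi$ increases to $c/\beta<0.31$. On $(x_0,k)$ we have $c-1\le\phi'<0$, and hence $\beta\sigma\phi\le c+\beta(1-\beta)(1-c)<0.38$.

The gain $G(k-x)$ from the ramps is weakest near the inlet. We therefore use a modified solution of (14), which improves the quartic coefficient there:

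$$
m=\beta-\phi'/8,\qquad a=\sigma+\phi/8 .
$$

For this pair,

$$
p=p_0-\frac{\phi'}8-\frac{\sigma\phi}4-\frac{\phi^2}{64}\ge0.51-0.16-0.15-0.03>0 .
$$

The coefficient of $|\kappa|^4$ in (12) is $\frac14\sigma'+\frac5{32}\phi'-\beta+\frac12$. Because $\sigma'\ge(1-\beta)^2+(1-\beta)^4x^2$, it is at least

$$
Q(x)=-0.161+\tfrac5{32}\cos x+0.0016x^2 .
$$

At the inlet $a(0)=0$, $\delta=O(1/x)$ and $\kappa=O(x)$, so $V$ vanishes there too. Consequently $\int F\ge\int Q|\kappa|^4$. Inserting this and (13) into (11), and using $\tau\ge\tau(0)$ and $\gamma\le2$, we find

$$
\int_0^k\tau F\,dx\ge\tau(0)\int_0^k\big[Q(x)+\tfrac12G(k-x)\big]\,|\kappa|^4dx. \tag{17}
$$

It remains to show that the bracket exceeds $0.003$. For $0\le x\le k-j=2.088\ldots$, it is bounded below by

$$
\Delta_1(x)=\frac{1.5}{(k-x)^2}+\frac5{32}\cos x+0.0016x^2-0.172 .
$$

On this interval $\Delta_1'''>0$, so $\Delta_1$ is first concave and then convex. The convex part contains $x=7/4$, where the cosine is negative. Direct substitution gives

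$$
\Delta_1(0)>0.05,\qquad\Delta_1(7/4)>0.0043,\qquad-0.003<\Delta_1'(7/4)<0 .
$$

On the convex part, the tangent at $7/4$ gives $\Delta_1>0.0043-0.003\times0.34>0.003$. On the concave part the minimum is attained at an endpoint, so the same bound holds.

For $k-j\le x<k$, the bracket is bounded below by

$$
\Delta_2(x)=\frac1{(k-x)^2}+\frac5{32}\cos x-0.084 .
$$

This function is convex, because $\cos x<0$ there. At $x=k-j$ its value exceeds $0.011$ and its slope exceeds $0.007$. Hence $\Delta_2>0.011$, and (10) is proved for the hinged tube.

We return to the original variables. For either BC, (9), (10) and $\int|\kappa|^4ds\ge4E^2$ give

$$
D-\epsilon_*W\ge0.012\,\epsilon_*\exp(-2E/\gamma)E^2 .
$$

The balance (6) can be written as

$$
\frac{dE}{dt}=-\Big(1-\frac\epsilon{\epsilon_*}\Big)D-\frac\epsilon{\epsilon_*}(D-\epsilon_*W).
$$

Together with (8), this proves (2). For $\epsilon=\epsilon_*$, the bound $E\le E(0)$ in the exponential gives $E=O(1/t)$. For $\epsilon<\epsilon_*$, both $E(t)$ and $\int_t^{t+1}D$ decay exponentially. Since $\|\partial_tr\|^2\le C(D+E)$ by (7), the position converges exponentially as well, and its limit is straight.

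We next prove (II). The linearized equation for the curvature of a hinged tube is

$$
\partial_t\kappa=-\kappa''''-\epsilon\kappa'',\qquad\kappa(0)=\kappa''(0)=\kappa(1)=\kappa'(1)=0 .
$$

The operator $\partial_s^4+\epsilon\partial_s^2$ with these BC is self-adjoint, with quadratic form $\int(|\kappa''|^2-\epsilon|\kappa'|^2)$. At $\epsilon=k^2$ the function $\phi(ks)$ lies in its kernel. For every larger $\epsilon$ the form is negative on this function, so there is a growing mode.

For a planar rigid rotation, let $X$ and $Y$ be the tangential and normal components of $r$. Equation (4) becomes

$$
\kappa''+\tfrac12\kappa^3-S\kappa=-\Omega X,\qquad\gamma S'=-\Omega Y,\qquad X'=1+\kappa Y,\qquad Y'=-\kappa X. \tag{18}
$$

We integrate from $s=0$, with $X=Y=\kappa=0$, $\kappa'=\zeta$ and $S=-P$. The solution exists on $[0,1]$, because $X^2+Y^2\le s^2$ bounds $S$ and then $|R'|\le|h|\le C(1+R)$. Rotating states are the zeros of the analytic map

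$$
\Phi(\zeta,\Omega;P)=(\kappa(1),\kappa'(1)),
$$

and their flow parameter is $\epsilon=-S(1)$. At a zero, (18) shows that $\Omega=0$ if and only if $\kappa\equiv0$. Thus every zero with $(\zeta,\Omega)\ne0$ is bent and rotates. Its energy is constant, so $D=\epsilon W$.

We use Rabinowitz's alternative [14] in the following form. Let a smooth map $\Phi:\mathbb R^2\times\mathbb R\to\mathbb R^2$ satisfy $\Phi(0;P)=0$, and let its Jacobian in the first argument at $(0;P)$ change sign at an isolated zero $P_0$. Then the closure of the set of nontrivial zeros has a connected component through $(0;P_0)$ which is unbounded or contains another trivial zero.

In our case the Jacobian is $(\omega\cos\omega-\sin\omega)/\omega^3$, where $\omega^2=P$. It changes sign at $P=k^2$, and all its other real zeros satisfy $P\ge k_2^2$. At trivial zeros $\epsilon=P$. At nontrivial zeros $\epsilon\ne0$, by (8) and $D=\epsilon W$. Hence $\epsilon>0$ on the component through $(0;k^2)$.

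On this component, a bound on $\epsilon$ bounds all the variables. Integration by parts gives

$$
\int u'\cdot(r-se)\,ds=-\int s\,\kappa\kappa'\,ds=E .
$$

Since $|r-se|\le2s$, it follows that $E^2\le4D/(3\gamma_-)$. On the other hand, $D=\epsilon W$ and (7) give $D\le2\epsilon^2E$. Thus $E$ and $D$ are bounded, and so is $n=u-\epsilon\tau e$ in $H^1$. This bounds $P$, $\zeta$ and $\|\partial_tr\|=|\Omega|\|r\|$. Finally, $1=\|r'\|^2\le C\|r\|\|r\|_{H^2}$ bounds $\|r\|$ from below, so $\Omega$ is bounded. Under either alternative, therefore, $\epsilon$ takes every value in $(k^2,k_2^2)$ at a nontrivial zero.

To derive (3), put $\kappa=\Omega\tilde\kappa$ and $Y=\Omega\tilde Y$ in (18). The resulting system depends on $\Omega$ only through $\Omega^2$. At $\Omega=0$ its solution is $\tilde\kappa=B\sin\omega s-s/\omega^2$, and $(B,\omega)$ may be used to parametrize the initial data. The outlet conditions hold at $\omega=k$ and $B=-1/(ck^3)$. Their Jacobian with respect to $(B,\omega)$ is $-Bk\sin^2k\ne0$. The implicit function theorem gives a branch with

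$$
\kappa=A\phi(ks)+O(A^3),\qquad\epsilon=k^2+O(A^2),\qquad A=-\Omega/(ck^3).
$$

Expanding (6) along this branch, we find

$$
\begin{aligned}
D&=\int\kappa''^2+\int\kappa^3\kappa''-\frac1\gamma\int\Big(\int_0^s\kappa\kappa''\Big)^2+O(A^6),\\
W&=\int\kappa'^2-\frac12\int\kappa^4+\frac1\gamma\int\Big(\int_0^s\kappa^2\Big)\Big(\int_0^s\kappa\kappa''\Big)+O(A^6).
\end{aligned}
$$

In particular, $W=\frac12c^2k^4A^2+O(A^4)$. The quadratic part of $D-k^2W$ is $O(A^6)$, because $\phi(ks)$ lies in the kernel. Therefore

$$
(\epsilon-k^2)W=D-k^2W=kA^4(I_1+I_2/\gamma)+O(A^6), \tag{19}
$$

where, with $\chi=\sin x-x\cos x$,

$$
I_1=\int_0^k\Big(\frac{\phi^4}2-\phi^3\sin x\Big)dx,\qquad
I_2=c\int_0^k\Big(\frac x2-\frac{\sin2x}4+c\chi\Big)\Big(\chi+\frac{cx^3}3\Big)dx .
$$

The relations $\cos k=-c$, $\sin k=-ck$ and $c^2(1+k^2)=1$ give the following integrals over $[0,k]$:

$$
\begin{gathered}
\int\sin^4x=\frac{c^4k^3(3k^2+1)}8,\qquad\int x\sin^3x=-\int\chi\sin2x=\frac{2c^3k^3}9,\qquad\int x^2\sin^2x=\frac{c^2k^3(2k^2-1)}{12},\\
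\int x^3\sin x=-2ck^3,\qquad\int x\chi=ck^3,\qquad\int\chi^2=\frac{k^3}6+\frac{c^2k^3}4,\\
\int x^3\sin2x=\frac{c^2k^3(2k^2+1)}4,\qquad\int x^3\chi=ck^3(k^2-10).
\end{gathered}
$$

Hence

$$
I_1=-\frac{c^4k^3}{720}(63k^2+1645),\qquad I_2=\frac{c^4k^3}{720}(24k^4+714k^2-1715).
$$

Substitution in (19) proves (3). For the model of Ref. [4], where $\gamma=1$, the result is $\Omega\simeq\pm12.3\sqrt{\epsilon-\epsilon_h}$.

It remains to show that solutions exist, which we do for every $\epsilon$ and $\gamma$. We use variational time stepping, as in the undriven problem [11]. Equation (5) involves only $|r''|^2\in L^1$, so $r\mapsto f$ is continuous from $H^2$ to $L^2$. Given a time step $\eta$ and a shape $r_-$, evaluate $M_-$ and $f_-$ on $r_-$. Put $v=(r-r_-)/\eta$ and minimize

$$
E(r)+\frac\eta2\int v\cdot M_-^{-1}v+\eta\epsilon\int f_-\cdot v
$$

over unit-speed $H^2$ curves with $r(0)=0$, and with the prescribed $e(0)$ in the clamped case. This set is weakly closed, so a minimizer exists. Comparison with $r_-$ and the last bound in (7) give

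$$
E(r)+\frac\eta4\int v\cdot M_-^{-1}v\le(1+2\epsilon^2\eta)E(r_-).
$$

The Euler–Lagrange equation states that $u=-\int_s^1(M_-^{-1}v+\epsilon f_-)$ differs from $-r'''$ by a tangential vector. The natural BC are $r''(1)=0$ and, for a hinge, $r''(0)=0$. Thus $\kappa_i'=-u\cdot\nu_i$ and $\kappa_i''=-u'\cdot\nu_i+(u\cdot e)\kappa_i$. Together with $\|\kappa\|_\infty^2\le2\|\kappa\|\|\kappa'\|$, these relations give $\|r''''\|\le C(1+E)\|u'\|$.

On each finite time interval, the iterates are therefore bounded in $L^\infty H^2\cap L^2H^4$, with $v$ bounded in $L^2L^2$ and $u$ in $L^2H^1$. By the Arzelà–Ascoli theorem and interpolation, a subsequence converges as $\eta\to0$, uniformly in time in $C^1$ and strongly in $L^2H^2$. The shapes delayed by one step have the same limit. Hence $M_-$ converges uniformly and $f_-$ converges in $L^2L^2$. In the limit $\partial_tr=M(u'-\epsilon f)$, so $n=u-\epsilon\tau e$ satisfies (1) and the BC. This completes the proof of (I). Uniqueness is not needed, since (2) applies to every solution.

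We end with two comments on the scope of these results. For the clamped tube, $\pi^2$ is the largest $\epsilon$ for which $D\ge\epsilon W$ holds on all shapes. Indeed, $\kappa=A(1+\cos\pi s)$ gives $D-\epsilon W=\frac12\pi^2(\pi^2-\epsilon)A^2+O(A^4)$. Global stability between $\pi^2$ and the flutter threshold $37.69\ldots$ would require a different argument, and it remains open.

For the hinged tube with $\gamma\le2$, the range $0\le\epsilon\le\epsilon_h$ is settled. It contains no bent equilibrium and no rotating, periodic or chaotic state of any amplitude, planar or not. We have not determined the global threshold for $\gamma>2$, or the stability of the rotating states above $\epsilon_h$.

---

[1] M. P. Païdoussis, *Fluid–Structure Interactions: Slender Structures and Axial Flow*, Vol. 1 (Academic Press, 1998).

[2] K. Sekimoto, N. Mori, K. Tawada, and Y. Y. Toyoshima, Phys. Rev. Lett. **75**, 180 (1995).

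[3] Y. Fily, P. Subramanian, T. M. Schneider, R. Chelakkot, and A. Gopinath, J. R. Soc. Interface **17**, 20190794 (2020).

[4] S. Shima and T. Mizuguchi, *Dynamics of a Tube Conveying Fluid*, arXiv preprint (May 2001).

[5] G. De Canio, E. Lauga, and R. E. Goldstein, J. R. Soc. Interface **14**, 20170491 (2017).

[6] F. Ling, H. Guo, and E. Kanso, J. R. Soc. Interface **15**, 20180594 (2018).

[7] B. Clarke, Y. Hwang, and E. E. Keaveny, Phys. Rev. Fluids **9**, 073101 (2024).

[8] O. Schnitzer, J. Fluid Mech. **1007**, A65 (2025).

[9] M. Warda, arXiv:2605.14702.

[10] H. Wada and R. R. Netz, Europhys. Lett. **75**, 645 (2006).

[11] D. Oelz, SeMA J. **54**, 5 (2011).

[12] D. Albritton and L. Ohm, arXiv:2503.14440.

[13] R. L. Bishop, Amer. Math. Monthly **82**, 246 (1975).

[14] P. H. Rabinowitz, J. Funct. Anal. **7**, 487 (1971). For general parameter dependence, see H. Kielhöfer, *Bifurcation Theory* (Springer, 2004), Sec. II.3.
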